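\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Counting positive trees]{Counting Schur-positive and $e$-positive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of $n$-vertex trees with an $e$-positive chromatic symmetric function is subexponential, while the number with a Schur-positive one is exponential. Using the large sieve, we show that an $e$-positive tree has a path through all but $O(n/\log n)$ of its vertices, and that there are at most $\exp(O(n/\log n))$ such trees. We prove an analogue for the cut vertices of any connected $e$-positive graph, and show that Wolfgang's connected partition criterion cannot improve $n/\log n$ to $n^{1-\varepsilon}$. In contrast, we construct $(5/3)^n$ Schur-positive trees for all large $n$, and show that every tree is a subtree of a Schur-positive tree. The construction comes from closure theorems for arbitrary graphs, one of which implies that attaching a leaf to every vertex preserves Schur-positivity.
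\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Since Stanley defined the chromatic symmetric function $X_G$ of a graph $G$ \cite{Stan95}, a central problem has been to decide when it is $e$-positive or Schur-positive. Hikita \cite{Hikita} proved that unit interval graphs are $e$-positive, settling the Stanley--Stembridge conjecture. For trees Stanley expected the opposite behaviour, with $e$-positivity occurring only ``by accident'' \cite[p.~187]{Stan95}.

Dahlberg, She and van Willigenburg \cite{DSvW} made a systematic study of this expectation. Their tool was Wolfgang's criterion \cite{Wolfgang}, that a connected $e$-positive graph has a connected partition of every type. They bounded the degrees in an $e$-positive tree logarithmically, and conjectured that no degree exceeds $3$. Zheng \cite{Zheng} lowered the bound to $5$ and Tom \cite{Tom} lowered it to $4$. Trees satisfying Wolfgang's criterion had also been studied independently, as \emph{decomposable} trees, and for these the bound $4$ goes back to Barth and Fournier \cite{BF}; see also \cite{BFR, CGMPW}. Degree bounds, however, leave exponentially many trees as candidates.

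For Schur-positivity there are degree obstructions \cite{DSvW, RS} and results on particular families, such as the recent classification of three-legged spiders by Wang and Wang \cite{WW}. Pawlowski \cite{Paw} introduced an approach through the group algebra of the symmetric group. He also made a conjecture \cite[Conjecture 1(b)]{Paw}, checked up to $10$ vertices, which would imply that the number of Schur-positive trees has exponential growth rate at least $\frac{1+\sqrt5}{2}$.

In this paper we consider all trees at once, and show that the two positivity properties occur on different scales. To our knowledge, neither a subexponential upper bound for $e$-positive trees nor an exponential lower bound for Schur-positive trees was known. Trees are always counted up to isomorphism.

Section~\ref{sec:background} contains the definitions, and converts Wolfgang's criterion into congruence conditions on cut vertices. In Section~\ref{sec:sieve} we combine these conditions, for many primes at once, by the large sieve. This leads in Section~\ref{sec:trees} to a quantitative form of Stanley's expectation, given in Theorems~\ref{the:path} and~\ref{the:count}.

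\begin{theorem*}
Every $e$-positive $n$-vertex tree has a path containing all but $O(n/\log n)$ of its vertices. The number of $e$-positive $n$-vertex trees is at most $\exp(O(n/\log n))$.
\end{theorem*}

Theorem~\ref{the:graphs} extends the first statement beyond trees, and has the following consequence.

\begin{theorem*}
A connected $e$-positive $n$-vertex graph has $O(n\log\log n/\log n)$ cut vertices whose deletion leaves three or more components.
\end{theorem*}

In Section~\ref{sec:caterpillars} we show that these bounds are near the limit of Wolfgang's criterion: by Theorem~\ref{the:sharp}, it is satisfied by $\exp(n^{1-o(1)})$ trees, some with $n^{1-o(1)}$ leaves. Section~\ref{sec:schur} treats Schur-positivity. Building on Pawlowski's approach, we prove two closure theorems for arbitrary graphs, and deduce the following in Corollary~\ref{cor:corona}, Theorem~\ref{the:manySchur} and Corollary~\ref{cor:subtree}.

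\begin{theorem*}
Attaching a leaf to every vertex of a Schur-positive graph gives a Schur-positive graph. For all large $n$ there are at least $(5/3)^n$ Schur-positive $n$-vertex trees, and every tree is a subtree of a Schur-positive tree.
\end{theorem*}

Since $\frac53>\frac{1+\sqrt5}{2}$, this is more trees than Pawlowski's conjecture would supply. We do not settle the remaining degree $4$ case of the conjecture in \cite{DSvW}. We return to it, and to other questions, in Section~\ref{sec:further}.

\section{Background}\label{sec:background}

Let $G$ be a finite simple graph with vertex set $V_G$ and edge set $E_G$. Its \emph{chromatic symmetric function} is $X_G=\sum_\kappa\prod_{v\in V_G}x_{\kappa(v)}$, summed over the proper colourings $\kappa:V_G\to\{1,2,\ldots\}$. We call $G$ \emph{$e$-positive}, or \emph{Schur-positive}, if $X_G$ has nonnegative coefficients in the elementary basis, or the Schur basis, respectively. The first property implies the second.

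A \emph{connected partition} of $G$ is a partition of $V_G$ into blocks that induce connected subgraphs. Its \emph{type} is the integer partition formed by the block sizes. We call an $n$-vertex graph \emph{decomposable} if it has a connected partition of type $\lambda$ for every $\lambda\vdash n$. The following is all we use about $e$-positivity.

\begin{theorem}\cite[Proposition 1.3.3]{Wolfgang}\label{the:Wolfgang}
Every connected $e$-positive graph is decomposable.
\end{theorem}

We also need a bound at a single cut vertex, and the large sieve.

\begin{theorem}\cite[Theorem 1.5]{Tom}\label{the:Tom}
If $G$ is decomposable and $v\in V_G$, then $G-v$ has at most four components.
\end{theorem}

\begin{theorem}\cite[Theorem 7.14]{IK}\label{the:largesieve}
Let $X$ be a subset of $N$ consecutive integers. Suppose that for each prime $p\leq Z$ the set $X$ avoids $\omega(p)$ residue classes modulo $p$, where $0\leq\omega(p)<p$. Then
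$$|X|\leq\frac{N+Z^2}{L},\qquad\text{where}\quad L=\sum_{\substack{d\leq Z\\ d\text{ squarefree}}}\ \prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)}.$$
\end{theorem}

We write $f\ll g$ for $f=O(g)$. Implied constants are absolute, and in asymptotic statements we assume that $n$ is large.

\subsection{The reduction to windows}\label{subsec:windows}

For the rest of this section, and in the next, $G$ is a decomposable $n$-vertex graph.

\begin{definition}\label{def:fork}
A \emph{fork} is a vertex $v$ such that $G-v$ has at least three components. Let $A_v$ and $B_v$ be the vertex sets of the largest and second largest of these, with ties broken in any way, and let $C_v$ be the union of the others. Write $a_v,b_v,c_v$ for the sizes of $A_v,B_v,C_v$, and put $D_v=V_G\setminus A_v$. The \emph{window} of $v$ is
$$W_v=\{b_v+1,\ldots,b_v+c_v\}.$$
\end{definition}

Since $n=a_v+b_v+c_v+1$, the map $x\mapsto n-x$ takes $W_v$ to $\{a_v+1,\ldots,a_v+c_v\}$. This interval is used for a single cut vertex in \cite[Section 3]{Tom}, and divisibility conditions like the following are familiar from work on spiders and caterpillars \cite{CGMPW, Zheng}. We need a version that records the location of the exceptional block, so that different forks can be compared.

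\begin{lemma}\label{lem:window}
Let $v$ be a fork, and let $k\leq n$ exceed the size of every component of $G-v$ contained in $C_v$. Consider a connected partition of $G$ whose blocks have size $k$, except possibly for one smaller block $R$.
\begin{enumerate}[(a)]
\item If $R$ is absent or $R\not\subseteq D_v$, then $k\nmid x$ for all $x\in W_v$.
\item If $R$ is absent or $R\subseteq B_v$, then $k\nmid n-x$ for all $x\in W_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the block containing $v$. Every other block lies in one component of $G-v$. In case (a), those lying in $B_v\cup C_v$ have size $k$. Hence none lies in $C_v$, so $C_v\subseteq P$, and also $|P\cap B_v|\equiv b_v\pmod k$. Thus
$$(b_v\bmod k)+c_v+1\leq|P|\leq k,$$
so $W_v$ contains no multiple of $k$. Case (b) is the same argument with $A_v$ in place of $B_v$.
\end{proof}

\begin{example}\label{ex:window}
Suppose $u,v$ are forks with $c_u=c_v=1$ and $D_u\subseteq B_v$. Then $b_u+1$ and $a_v+1$ are coprime. Indeed, if $k\geq2$ divided both, then (a) at $u$ would force $R\subseteq D_u$, contradicting (b) at $v$.
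\end{example}

We next show that no window is very long.

\begin{lemma}\label{lem:sqrt}
Every fork $v$ satisfies $c_v\leq20\sqrt n$.
\end{lemma}

\begin{proof}
Let $b=b_v$, and let $c$ be the size of the third largest component of $G-v$. By Theorem~\ref{the:Tom} it suffices to show that $c<10\sqrt n$, so suppose not. Put $\gamma=c/n$ and $\theta=(b+c/2)/n$. Since $c\leq b$ and $2b+c<n$, we have $\gamma<\frac13$ and $\frac32\gamma\leq\theta<\frac12$. We claim that there are positive integers $i\leq q$ with
\begin{equation}\label{eq:approx}
q\leq0.95/\gamma\qquad\text{and}\qquad|i/q-\theta|\leq0.45\gamma.
\end{equation}

If $\gamma>0.3$, take $i/q=\frac12$. If $0.19<\gamma\leq0.3$, take whichever of $\frac13$ and $\frac12$ is nearer to $\theta$; it is within $\frac1{12}$ of $\theta$. If $\gamma\leq0.19$, let $Q=\lfloor0.95/\gamma\rfloor>0.76/\gamma$. Then $1/Q<\theta<\frac12$, so $\theta$ lies weakly between consecutive Farey fractions of order $Q$ with denominators $q,q'\geq2$. As $q+q'>Q$, we have $qq'\geq2(Q-1)>1.14/\gamma$. The two fractions differ by $1/(qq')$, so the nearer one satisfies \eqref{eq:approx}. This proves the claim.

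Let $k=\lfloor n/q\rfloor$. Since $c\geq100n/c>300$, we have $n/q\geq c/0.95\geq c+1$, so $k>c$. Also $i\leq n/c\leq c/100$, so \eqref{eq:approx} gives
$$ik>\frac{in}q-i>b\qquad\text{and}\qquad i(k+1)\leq\frac{in}q+i<b+c.$$
Take a connected partition of $G$ into $q$ blocks of size $k$ or $k+1$. As $ik>b$, at most $i-1$ blocks lie inside $B_v$. As $k>c$, the block containing $v$ contains the third largest component, as well as the rest of $B_v$. So at most $i$ blocks cover more than $b+c$ vertices, contradicting $i(k+1)<b+c$.
\end{proof}

\section{Sieving a chain of cut vertices}\label{sec:sieve}

A \emph{chain} is a sequence of forks $v_1,\ldots,v_t$ with $D_{v_i}\subseteq B_{v_{i+1}}$ for all $i<t$. Then $b_{v_{i+1}}>b_{v_i}+c_{v_i}$, so the windows of a chain are disjoint and occur in increasing order.

Fix a chain. For each prime $p\leq n$, choose a connected partition of $G$ into blocks of size $p$ and at most one smaller block $R$. Let $s(p)$ be the least $i$ with $R\subseteq D_{v_i}$, and let $s(p)=t+1$ if $R$ is absent or there is no such $i$. By Lemma~\ref{lem:window}, whenever $p>c_{v_i}$ and $x\in W_{v_i}$,
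\begin{equation}\label{eq:switch}
p\nmid x\quad\text{if }i<s(p),\qquad\qquad p\nmid n-x\quad\text{if }i>s(p).
\end{equation}
Thus each prime forbids a residue class, and this class changes only once along the chain. The next lemma shows that such changes cost very little in the sieve.

\begin{lemma}\label{lem:threshold}
Let $n/\log n\leq N\leq n$, let $2\leq K\leq\log^3n$, and let $h\in\{1,2\}$. Let $X$ be a set of integers in $[1,N]$. Suppose that for each prime $p$ with $K<p\leq n^{1/4}$ there is an integer $t_p$ such that each of the sets $\{x\in X:x<t_p\}$ and $\{x\in X:x>t_p\}$ avoids $h$ residue classes modulo $p$. Then
$$|X|\ll N\left(\frac{\log K}{\log n}\right)^h.$$
\end{lemma}

\begin{proof}
Put $Z=n^{1/4}$. Deleting the points $t_p$ cuts $[1,N]$ into at most $Z+1$ intervals. On each of them we apply Theorem~\ref{the:largesieve}, with $\omega(p)=h$ for $p>K$ and $\omega(p)=0$ otherwise. This gives
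$$|X|\leq\frac{N+(Z+1)Z^2}{L}+Z\ll\frac NL+Z.$$
Let $\mathcal R$ be the set of positive integers with no prime factor at most $K$. For $h\in\{1,2\}$ and $p>2$ we have $\frac h{p-h}\geq(1-\frac1p)^{-h}-1$. Expanding the right side in powers of $1/p$ shows that $L$ is at least the sum of $1/(d_1\cdots d_h)$ over all $d_1,\ldots,d_h\in\mathcal R$ with $d_1\cdots d_h\leq Z$. Hence, by Mertens' theorem,
$$L^{1/h}\geq\sum_{d\in\mathcal R,\ d\leq\sqrt Z}\frac1d\geq\prod_{p\leq K}\left(1-\frac1p\right)\sum_{d\leq\sqrt Z}\frac1d\gg\frac{\log n}{\log K},$$
and the result follows.
\end{proof}

We can now bound the total length of the windows in a chain.

\begin{proposition}\label{prop:chain}
Let $v_1,\ldots,v_t$ be a chain whose windows lie in $[1,N]$, where $n/\log n\leq N\leq n$. Write $c_i=c_{v_i}$. Then
$$\sum_ic_i\ll\frac N{\log n}\qquad\text{and}\qquad\sum_{i\,:\,c_i\geq2}c_i\ll N\left(\frac{\log\log n}{\log n}\right)^2.$$
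\end{proposition}

\begin{proof}
Let $t_p$ be the least element of the window of $v_{s(p)}$, with $t_p=n+1$ if $s(p)=t+1$. We split the windows into three ranges by length.

First let $X$ be the union of the windows of length $1$. By \eqref{eq:switch}, Lemma~\ref{lem:threshold} applies with $h=1$ and $K=2$, so $|X|\ll N/\log n$.

Next consider the windows with $2\leq c_i\leq\log^3n$. Discard those whose index is $s(p)$ for some $p\leq n^{1/4}$; they have total length at most $n^{1/4}\log^3n$. Let $X$ be the set of $x$ such that $x$ and $x+1$ lie in one of the remaining windows. These windows have total length at most $2|X|$. Applying \eqref{eq:switch} to both $x$ and $x+1$, we see that Lemma~\ref{lem:threshold} applies with $h=2$ and $K=\log^3n$. So $|X|\ll N(\log\log n/\log n)^2$.

Finally, let $C>\frac12\log^3n$ be a power of $2$, and consider the windows with $C\leq c_i<2C$. By Lemma~\ref{lem:sqrt} we may assume $C\leq20\sqrt n$. Let $s$ be a median of the integers $s(p)$, taken over the primes $p\in[2C,4C]$. Let $X$ be the set of $x$ such that $x,x+1,\ldots,x+C/2-1$ all lie in one of these windows with index $i<s$. Those windows have total length at most $2|X|$. At least half of the primes $p\in[2C,4C]$ have $s(p)\geq s$, and for each such prime $X$ avoids $C/2$ classes, by \eqref{eq:switch}. In Theorem~\ref{the:largesieve} with $Z=4C$, each such prime contributes at least $\frac18$ to $L$. Hence $L\gg C/\log C$, and
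$$|X|\ll(N+C^2)\frac{\log C}C.$$
The indices $i>s$ are treated in the same way, using the primes with $s(p)\leq s$, and the index $i=s$ contributes less than $2C$. Summing over $C$, the windows longer than $\log^3n$ have total length
$$O\left(\frac{N\log\log n}{\log^3n}+\sqrt n\log n\right).$$
Adding the three ranges gives both bounds.
\end{proof}

\section{The scarcity of $e$-positive trees}\label{sec:trees}

By Theorem~\ref{the:Wolfgang}, every result in this section applies to connected $e$-positive graphs. We begin with trees, where two chains account for almost everything.

\begin{theorem}\label{the:path}
Every decomposable $n$-vertex tree $T$, and in particular every $e$-positive one, has a path containing all but $O(n/\log n)$ of its vertices. Hence $T$ has $O(n/\log n)$ leaves.
\end{theorem}

\begin{proof}
Root $T$ at a centroid $z$, so every component of $T-z$ has at most $n/2$ vertices. Walk from $z$ into each of the two largest components, always moving to a child with the most descendants, until a leaf is reached. Call the resulting path the \emph{spine}.

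Let $v\neq z$ be a fork on the spine. The component of $T-v$ containing $z$ has at least $n/2$ vertices. So we may take it to be $A_v$, and take $B_v$ to be the other component that meets the spine. Thus the forks on either side of $z$, listed towards $z$, form a chain. If $z$ is a fork, we likewise take $A_z$ and $B_z$ to meet the spine. The vertices off the spine are then exactly those in the sets $C_v$, for the forks $v$ on the spine. There are $O(n/\log n)$ of them, by Proposition~\ref{prop:chain} for the two chains and Lemma~\ref{lem:sqrt} for $z$.
\end{proof}

To count the trees we use the sieve a second time, now to restrict where the forks can be.

\begin{theorem}\label{the:count}
The number of decomposable $n$-vertex trees, and in particular of $e$-positive ones, is at most $\exp(O(n/\log n))$.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. There are at most $4^m$ rooted trees with $m$ edges, so there are $\exp(O(\sqrt n))$ choices for the part of $T$ hanging off the spine at $z$. It remains to count the choices for each of the two components of $T-z$ that meet the spine, as rooted trees. Such a component, with chain $v_1,\ldots,v_t$, is determined by its size, the list of rooted trees on $\{v_i\}\cup C_{v_i}$, and the sets
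$$X_1=\{b_{v_i}+1:c_{v_i}=1\},\qquad X_2=\{b_{v_i}+1:c_{v_i}\geq2\}.$$

The trees in the list have $m=O(n/\log n)$ edges in total, and each has at least one. For a given $m$ there are at most $2^m4^m$ such lists. By Proposition~\ref{prop:chain} we have $|X_2|\ll n(\log\log n/\log n)^2$. Since $\sum_{j\leq r}\binom nj\leq(en/r)^r$, there are $\exp(O(n(\log\log n)^3/\log^2n))$ choices for $X_2$.

To specify $X_1$, first specify the integers $t_p\in[1,n+1]$ from the proof of Proposition~\ref{prop:chain}, for the odd primes $p\leq n^{1/4}$. There are at most $(n+1)^{n^{1/4}}$ choices. Let $Y$ be the set of all integers $x\in[1,n]$ such that, for each of these primes, $p\nmid x$ if $x<t_p$ and $p\nmid n-x$ if $x>t_p$. Then $X_1\subseteq Y$ by \eqref{eq:switch}, and $|Y|\ll n/\log n$ by Lemma~\ref{lem:threshold}. As $Y$ depends only on the $t_p$, this leaves at most $2^{|Y|}$ choices for $X_1$. Multiplying these bounds gives the result.
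\end{proof}

In a general graph the forks need not lie near two chains, and we lose a factor of $\log\log n$.

\begin{theorem}\label{the:graphs}
If $G$ is a decomposable $n$-vertex graph, and in particular if $G$ is connected and $e$-positive, then
$$\sum_{v\text{ a fork}}c_v\ll\frac{n\log\log n}{\log n}.$$
Hence the same bound holds for the number of forks.
\end{theorem}

\begin{proof}
First, at most two forks have $a_v\leq n/2$. To see this, let $u,v$ be two such forks. Let $K$ be the component of $G-u$ containing $v$, and $K'$ the component of $G-v$ containing $u$. The set $V_G\setminus K$ is connected, contains $u$ and avoids $v$, so it lies in $K'$. Hence $K$ and $K'$ partition $V_G$, and both have size $n/2$. A third such fork would lie in, say, $K$. The same argument would then give $G-v$ a second component of size $n/2$, which is impossible. By Lemma~\ref{lem:sqrt} we may therefore ignore these forks, and assume that $|D_v|<n/2$ for all forks considered.

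Let $u\neq v$ be forks, and note that $D_u$ is connected. If $u\in D_v$, then $A_v\cup\{v\}$ is connected, avoids $u$ and has more than $n/2$ vertices. So it lies in $A_u$, and thus $D_u\subseteq B_v$ or $D_u\subseteq C_v$, within a single component of $G-v$. If $u\notin D_v$ and $v\notin D_u$, then $D_u\subseteq A_v$. Hence any two of the sets $D_v$ are nested or disjoint.

It follows that all the windows are disjoint. If $D_u\subset D_v$, then $\max W_u<|D_u|\leq b_v$. Suppose instead that $D_u\cap D_v=\emptyset$ and $x\in W_u\cap W_v$. Since $x>b_u$ and $x>b_v$, Lemma~\ref{lem:window}(a) applies with $k=x$ at both forks. It shows that $R$ is present and lies in $D_u\cap D_v$, a contradiction. In particular, the forks with $|D_v|\leq n/\log n$ contribute at most $n/\log n$ to the sum.

Now let $N=2^jn/\log n\leq n$ with $j\geq1$, and consider the forks with $N/2<|D_v|\leq N$. None of these sets $D_v$ contains two disjoint ones, so they fall into at most $2n/N$ families, each totally ordered by inclusion. Each family is a chain, because $|D_u|>N/2>20\sqrt n$ rules out $D_u\subseteq C_v$. By Proposition~\ref{prop:chain}, each family contributes $O(N/\log n)$. So each value of $j$ contributes $O(n/\log n)$, and there are $O(\log\log n)$ values of $j$.
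\end{proof}

\section{The connected partitions of caterpillars}\label{sec:caterpillars}

We now show that Theorem~\ref{the:Wolfgang} alone cannot save a power of $n$ in these results.

Let $M\subseteq\{3,\ldots,n-3\}$ contain no two consecutive integers. The caterpillar $T(n,M)$ has vertices $1,\ldots,n$. For each $y\in M$ the vertex $y+1$ is a leaf attached to $y$, and the other vertices form a path in increasing order. An interval $\{s+1,\ldots,s'\}$ is connected if $s\notin M$, or if it is a single vertex. So we obtain a connected partition of type $\lambda$ from any ordering of the parts of $\lambda$ in which no part larger than $1$ follows a partial sum in $M$. Call such an ordering \emph{safe}.

We will take $M$ to be a set of primes with no large sumset $I+J=\{i+j:i\in I,\ j\in J\}$.

\begin{lemma}\label{lem:sumset}
Fix an integer $r\geq5$. If $N$ is large, then every set $P\subseteq\{1,\ldots,N\}$ with $|P|\geq N/\log^2N$ has a subset $M$ with $|M|\geq N^{1-4/r}$ that contains no sumset $I+J$ of sets of integers with $|I|=|J|=r^3$.
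\end{lemma}

\begin{proof}
Put each element of $P$ into $M$ independently with probability $N^{-3/r}$. Then $|M|\geq N^{1-4/r}$ with probability tending to $1$. At most $N^{2r}$ subsets of $[1,N]$ have the form $I'+J'$ with $|I'|=|J'|=r$ and $|I'+J'|=r^2$, since we may assume $\min I'=0$. Each lies in $M$ with probability at most $N^{-3r}$, so with probability tending to $1$ none does.

Every sumset $I+J$ with $|I|=|J|=r^3$ contains such a set. Indeed, take any $r$-subset $I'\subseteq I$. As $|I'-I'|\leq r^2$, we can greedily choose an $r$-subset $J'\subseteq J$ with no difference of distinct elements in $I'-I'$.
\end{proof}

\begin{theorem}\label{the:sharp}
Let $\varepsilon>0$. For all large $n$ there is a decomposable $n$-vertex caterpillar with at least $n^{1-\varepsilon}$ vertices of degree $3$, and there are at least $\exp(n^{1-\varepsilon})$ decomposable $n$-vertex caterpillars.
\end{theorem}

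\begin{proof}
Fix $r\geq5$ with $4/r<\varepsilon$, and put $d=r^3$. Fix $t$ so large that
\begin{equation}\label{eq:KST}
t\binom{t+1}d>(d-1)\binom{2t+1}d.
\end{equation}
Put $K=2t+3$ and $N=\lfloor n/K\rfloor$, and fix a prime $Q>3K+1$. Choose $u\not\equiv0\pmod Q$ such that $n\not\equiv iu\pmod Q$ for $1\leq i\leq3K$. Let $P$ be the set of primes in $(N/2,N]$ congruent to $u$ modulo $Q$. By the prime number theorem for progressions, Lemma~\ref{lem:sumset} applies to $P$. Let $M$ be the subset it provides.

We show that every $\lambda\vdash n$ has a safe ordering. It is enough to order parts safely until their sum exceeds $N$.

Suppose first that at least two parts $k,k'$ of $\lambda$ lie in $M$. At most $3K$ parts lie in $M$, so by the choice of $u$ there is a part $k_0\notin M$ with $Q\nmid k_0$. Begin with $k_0,k,k'$. This is safe, since $k_0\notin M$, $k_0+k\not\equiv u\pmod Q$ and $k_0+k+k'>N$.

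Otherwise at most one part lies in $M$. Set it aside to be used last. If the remaining parts of some one size $k$ have sum greater than $N$, begin with all of them. This is safe: either $k=1$, or the partial sums are $k\notin M$ followed by composite numbers.

We may now assume that the remaining parts of each size have sum at most $N$. As long as the parts used have sum $s\leq N$, the unused ones have sum at least $n-2N$, and so they have at least $2t+1$ distinct sizes. Call an initial sequence of parts, with sum $s$, \emph{open} if its partial sums avoid $M$, and either $s>N$ or $s+k\notin M$ for at least $t$ distinct sizes $k$ of unused parts. The empty sequence is open. So it suffices to extend any open sequence with $s\leq N$ to a longer one.

Suppose this cannot be done. Let $I$ be a set of $t$ unused sizes $k$ with $s+k\notin M$, and let $J$ be any set of $2t+1$ unused sizes. After a part $k\in I$ is appended, at least $2t$ sizes in $J$ are still available. The longer sequence is not open, so $s+k+k'\in M$ for at least $t+1$ elements $k'\in J$. We now use the K\H ov\'ari--S\'os--Tur\'an double count. By \eqref{eq:KST}, some $d$-subset $J_0\subseteq J$ satisfies $s+k+J_0\subseteq M$ for $d$ different $k\in I$. This contradicts the choice of $M$.

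Hence $T(n,M)$ is decomposable. So is $T(n,M')$ for every $M'\subseteq M$, since safe orderings remain safe. Each $T(n,M')$ has a unique longest path, from which $M'$ can be read once an end is chosen. So we have at least $2^{|M|-1}$ nonisomorphic caterpillars, and $|M|\geq N^{1-4/r}$ gives both claims.
\end{proof}

\section{The Schur-positivity of rooted products and trees}\label{sec:schur}

No analogue of Theorem~\ref{the:path} or Theorem~\ref{the:count} holds for Schur-positivity. To prove this we work in the group algebra. The use of positive semidefinite elements, and the notion of pointed Schur-positivity, are due to Pawlowski \cite{Paw}, who showed that identifying the roots of two pointed Schur-positive graphs gives a Schur-positive graph. The new ingredient is Lemma~\ref{lem:copies}, which exploits the symmetry between identical branches and leads to operations that can be iterated.

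For a finite set $V$, let $\fS_V$ be its symmetric group. If $U\subseteq V$ we regard $\fS_U$ as a subgroup of $\fS_V$. Let $x\mapsto x^*$ be the linear map on $\bR\fS_V$ that inverts each permutation. Call $x$ \emph{positive} if it acts as a symmetric positive semidefinite operator in the regular representation, or equivalently if $x=cc^*$ for some $c\in\bR\fS_V$. If $x$ is positive then so is every $c^*xc$, and a product of commuting positive elements is positive. For a subgroup $\Gamma\leq\fS_V$, put
$$\av_\Gamma(x)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\sigma x\sigma^{-1}.$$
This map preserves positivity. For $\Gamma'\leq\Gamma$ and $c\in\bR\Gamma$ it satisfies
\begin{equation}\label{eq:av}
\av_\Gamma(\av_{\Gamma'}(x))=\av_\Gamma(x)\qquad\text{and}\qquad\av_\Gamma(xc)=\av_\Gamma(cx).
\end{equation}

A \emph{chromatic element} of a graph $G$ on $V$ is any element
$$\alpha_G=\sum_{S\subseteq E_G}(-1)^{|S|}\sigma_S,$$
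where each $\sigma_S\in\fS_V$ is a permutation whose orbits are the components of $(V,S)$. Two cycles with exactly one common point multiply to a single cycle. So if $G$ and $H$ share exactly one vertex, then $\alpha_G\alpha_H$ is a chromatic element of $G\cup H$.

By \cite[Theorem 2.5]{Stan95}, $X_G$ is obtained from $\alpha_G$ by replacing each permutation by the power sum indexed by its cycle type. Therefore the coefficient of $s_\lambda$ in $X_G$ is $\chi^\lambda(\alpha_G)$, where $\chi^\lambda$ is the irreducible character. The central element $\av_{\fS_V}(\alpha_G)$ acts on the corresponding irreducible module by the scalar $\chi^\lambda(\alpha_G)/\chi^\lambda(1)$. Hence $G$ is Schur-positive if and only if $\av_{\fS_V}(\alpha_G)$ is positive.

\begin{definition}\label{def:pointed}
A graph $G$ on $V$ with root $r$ is \emph{pointed Schur-positive} if $\av_{\fS_{V\setminus\{r\}}}(\alpha_G)$ is positive.
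\end{definition}

This average does not depend on the choice of $\alpha_G$, since permutations with the same orbits are conjugate by a permutation fixing $r$. By \eqref{eq:av}, a pointed Schur-positive graph is Schur-positive. The single vertex $K_1$ and the edge $K_2$ are pointed Schur-positive, as their chromatic elements are $1$ and $1-\tau$, with $\tau$ a transposition.

\begin{lemma}\label{lem:copies}
Let $F$ be pointed Schur-positive. Let $F_u$, for $u\in U$, be disjoint copies of $F$, with $F_u$ rooted at $u$, and let $Y$ be the set of all their nonroot vertices. Then
$$\beta=\av_{\fS_Y}\Big(\prod_{u\in U}\alpha_{F_u}\Big)$$
is positive and commutes with $\fS_U$.
\end{lemma}

\begin{proof}
Let $\gamma_u$ be the average of $\alpha_{F_u}$ over the permutations of the nonroot vertices of $F_u$. The $\gamma_u$ are positive and commute, so $\gamma=\prod_u\gamma_u$ is positive. By \eqref{eq:av} we have $\beta=\av_{\fS_Y}(\gamma)$, so $\beta$ is positive.

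Let $\sigma\in\fS_U$. Let $\pi\in\fS_Y$ send each nonroot vertex of each $F_u$ to the corresponding vertex of $F_{\sigma(u)}$. Conjugation by $\pi\sigma$ permutes the $\gamma_u$, so $\sigma\gamma\sigma^{-1}=\pi^{-1}\gamma\pi$. As $\sigma$ commutes with $\fS_Y$,
$$\sigma\beta\sigma^{-1}=\av_{\fS_Y}(\sigma\gamma\sigma^{-1})=\av_{\fS_Y}(\pi^{-1}\gamma\pi)=\beta.$$
\end{proof}

For a graph $G$ and a rooted graph $F$, the \emph{rooted product} $G\circ F$ is formed by attaching a copy of $F$, by its root, at every vertex of $G$. If $G$ is rooted, then $G\circ F$ has the same root.

\begin{theorem}\label{the:rootedproduct}
Let $F$ be pointed Schur-positive. If $G$ is Schur-positive, then so is $G\circ F$. If $G$ is pointed Schur-positive, then so is $G\circ F$.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{lem:copies} with $U=V_G$. Let $\Gamma$ be $\fS_{U\cup Y}$ in the first case and the stabilizer of the root in the second, and let $\Gamma'=\Gamma\cap\fS_U$. The product $\alpha=\alpha_G\prod_u\alpha_{F_u}$ is a chromatic element of $G\circ F$. We average it first over $\fS_Y$, which commutes with $\alpha_G$, and then over $\Gamma'$, which commutes with $\beta$. By \eqref{eq:av},
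$$\av_\Gamma(\alpha)=\av_\Gamma(\alpha_G\,\beta)=\av_\Gamma\big(\av_{\Gamma'}(\alpha_G)\,\beta\big).$$
The elements $\av_{\Gamma'}(\alpha_G)$ and $\beta$ are positive and commute. So $\av_\Gamma(\alpha)$ is positive.
\end{proof}

Taking $F=K_2$ gives the following.

\begin{corollary}\label{cor:corona}
Attaching a leaf to every vertex of a Schur-positive graph gives a Schur-positive graph.
\end{corollary}

Our second operation produces far more graphs. Let $F$ and $H$ be rooted graphs. To form $F*H$, take an edge $uv$, attach a copy of $F$ at each of $u$ and $v$, attach $H$ at $v$, and make $u$ the root.

\begin{theorem}\label{the:star}
If $F$ and $H$ are pointed Schur-positive, then so is $F*H$.
\end{theorem}

\begin{proof}
Use the notation of Lemma~\ref{lem:copies} with $U=\{u,v\}$, and let $\tau=(u\,v)$. Then $\alpha=(1-\tau)\alpha_{F_u}\alpha_{F_v}\alpha_H$ is a chromatic element of $F*H$. Let $\Gamma$ be the stabilizer of $u$, which contains both $\fS_Y$ and $\fS_{V_H}$. Since $H$ is pointed Schur-positive, the average of $\alpha_H$ over $\fS_{V_H\setminus\{v\}}$ equals $cc^*$ for some $c\in\bR\fS_{V_H}$. Averaging $\alpha$ over $\fS_Y$ and over $\fS_{V_H\setminus\{v\}}$, and using both parts of \eqref{eq:av}, we get
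$$\av_\Gamma(\alpha)=\av_\Gamma\big((1-\tau)\beta\,cc^*\big)=\av_\Gamma\big(c^*(1-\tau)\beta\,c\big).$$
The positive elements $1-\tau$ and $\beta$ commute, so the right side is positive.
\end{proof}

\begin{example}\label{ex:caterpillars}
Let $\epsilon_1,\ldots,\epsilon_t\in\{0,1\}$ and $\epsilon_0=\epsilon_{t+1}=0$. Take a path $v_0,\ldots,v_t$ and attach $\epsilon_i+\epsilon_{i+1}$ leaves to each $v_i$. The result is $F_1*(F_2*\cdots*(F_t*K_1))$ with $F_i=K_{1+\epsilon_i}$, so it is Schur-positive. For $t=2$ and $\epsilon_1=\epsilon_2=1$ it is the spider with legs of lengths $2,2,1,1$, which is not $e$-positive \cite{DSvW}.
\end{example}

\begin{theorem}\label{the:manySchur}
For all large $n$ there are at least $(5/3)^n$ Schur-positive $n$-vertex trees.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the smallest family of rooted trees that contains $K_1$ and is closed under $*$. Its members are Schur-positive by Theorem~\ref{the:star}. Let $f_m$ be the number of members with $m$ edges, up to rooted isomorphism.

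The rooted tree $F*H$ determines $F$ and $H$. Indeed, the branch at $u$ containing $v$ has at least $|V_F|$ vertices, and every other branch at $u$ has fewer. This identifies $v$, and hence $F$. Removing the branches of $F$ from the multiset of branches below $v$ then gives $H$. If $F$ has $j$ edges, then $F*H$ has $2j+1$ more edges than $H$. Therefore $f_0=1$ and
$$f_m=\sum_{0\leq j\leq(m-1)/2}f_j\,f_{m-2j-1}\qquad(m\geq1).$$
So every $f_m$ is positive, and $f_0,\ldots,f_6$ are $1,1,1,2,3,5,8$. The polynomial
$$\sum_{j=0}^6f_jx^{2j+1}=x+x^3+x^5+2x^7+3x^9+5x^{11}+8x^{13}$$
exceeds $1.008$ at $x=\frac35$, so it equals $1$ at some $\rho\in(0,\frac35)$. Choose $\delta>0$ with $f_m\geq\delta\rho^{-m}$ for $m\leq12$. By the recurrence and induction, this inequality holds for all $m$. An $n$-vertex tree can be rooted in at most $n$ ways, so there are at least $\delta\rho^{1-n}/n$ Schur-positive $n$-vertex trees. This exceeds $(5/3)^n$ for large $n$.
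\end{proof}

Finally, while an $e$-positive tree is nearly a path and has no vertex of degree $5$, Schur-positivity forbids no subtree at all.

\begin{corollary}\label{cor:subtree}
For each $k\geq1$ there is a Schur-positive tree with $2^k$ vertices and diameter $2k-1$ that contains every tree with at most $k+1$ vertices.
\end{corollary}

\begin{proof}
Define the binomial trees by $T_0=K_1$ and $T_k=T_{k-1}*K_1$. Thus $T_k$ consists of two copies of $T_{k-1}$ with their roots joined. It is Schur-positive by Theorem~\ref{the:star}, and has $2^k$ vertices, height $k$ and diameter $2k-1$. Deleting an edge at the root of a rooted tree with at most $k+1$ vertices leaves two rooted trees with at most $k$ vertices each. So, by induction, every such tree embeds in $T_k$ with its root at the root.
\end{proof}

\section{Further avenues}\label{sec:further}

Whether an $e$-positive tree can have a vertex of degree $4$ remains open, and connected partitions cannot decide this \cite{DSvW, Tom}. By Theorem~\ref{the:sharp}, they also cannot reduce the bound in Theorem~\ref{the:count} to $\exp(n^{1-\varepsilon})$. Progress on either problem will need finer information about the coefficients of $X_T$.

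\begin{question}
Can an $e$-positive tree have arbitrarily many leaves? Is the number of $e$-positive $n$-vertex trees bounded by a polynomial in $n$?
\end{question}

The number of all $n$-vertex trees has exponential growth rate $2.955\ldots$ \cite{Otter}. Theorem~\ref{the:manySchur} gives a rate above $\frac53$ for Schur-positive trees, and Corollary~\ref{cor:subtree} shows that no forbidden subtree can be used to improve the upper bound.

\begin{question}
Do Schur-positive trees have the same exponential growth rate as all trees?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} D. Barth and H. Fournier, A degree bound on decomposable trees, \emph{Discrete Math.} 306 (2006), 469--477.

\bibitem{BFR} D. Barth, H. Fournier and R. Ravaux, On the shape of decomposable trees, \emph{Discrete Math.} 309 (2009), 3882--3887.

\bibitem{CGMPW} S. Cichacz, A. G\"orlich, A. Marczyk, J. Przyby{\l}o and M. Wo\'zniak, Arbitrarily vertex decomposable caterpillars with four or five leaves, \emph{Discuss. Math. Graph Theory} 26 (2006), 291--305.

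\bibitem{DSvW} S. Dahlberg, A. She and S. van Willigenburg, Schur and $e$-positivity of trees and cut vertices, \emph{Electron. J. Combin.} 27(1) (2020); arXiv:1901.02468.

\bibitem{Hikita} T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Otter} R. Otter, The number of trees, \emph{Ann. of Math.} 49 (1948), 583--599.

\bibitem{Paw} B. Pawlowski, Chromatic symmetric functions via the group algebra of $S_n$, \emph{Algebr. Comb.} 5 (2022), 1--20; arXiv:1802.05470.

\bibitem{RS} E. S. Rambeloson and J. Shareshian, A counterexample to a conjecture on Schur positivity of chromatic symmetric functions of trees, arXiv:2006.14415.

\bibitem{Stan95} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

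\bibitem{Tom} F. Tom, Graphs missing a connected partition, arXiv:2409.12934.

\bibitem{WW} D. G. L. Wang and W. Z. Y. Wang, Schur positivity of three-legged spiders, arXiv:2610.03464.

\bibitem{Wolfgang} H. L. Wolfgang III, \emph{Two interactions between combinatorics and representation theory: monomial immanants and Hochschild cohomology}, PhD thesis, MIT, 1997.

\bibitem{Zheng} K. Zheng, On the $e$-positivity of trees and spiders, \emph{J. Combin. Theory Ser. A} 189 (2022), 105608.

\end{thebibliography}

\end{document}
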